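\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{innerintro}{Theorem}
\newenvironment{introthm}[1]
 {\renewcommand\theinnerintro{#1}\innerintro}{\endinnerintro}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\renewcommand{\le}{\leqslant}
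\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The Borsuk--Ulam problem for $p$-class two]
{The Borsuk--Ulam problem for groups of $p$-class two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Borsuk--Ulam function $b_G$ of a finite group $G$ measures how far an equivariant map between representation spheres without fixed points can lower the dimension.
Bartsch deduced from the Segal conjecture that $b_G$ is unbounded for $p$-groups, by an argument that gives no rate of growth.
We prove that $b_G(N)\ge c\sqrt N/\log N$ for every $p$-group whose Frattini subgroup is central and elementary abelian, and that $b_G(N)\ge c\sqrt N$ when this subgroup has order two.
The proof uses a module over Mahowald's spectrum $y(n)$ to detect Euler classes that vanish in all complex oriented cohomology theories.
\end{abstract}

\maketitle

\section{Introduction}

In 1933, Borsuk \cite{Borsuk} confirmed a conjecture of Ulam by showing that an odd map from $S(\mathbb R^N)$ to $S(\mathbb R^m)$ exists only if $m\ge N$.
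The same question makes sense for any nontrivial finite group $G$.
Its \emph{Borsuk--Ulam function} is
\[
 b_G(N)=\min\{\dim W:\ \text{there is a $G$-map } S(U)\to S(W),\ \dim U\ge N\},
\]
where $U$ and $W$ range over the orthogonal representations with $U^G=W^G=0$.
By the \emph{Borsuk--Ulam problem} for $G$ we mean the problem of how fast $b_G$ must grow.

For elementary abelian groups, ordinary cohomology gives $b_G(N)\ge N$; see \cite{CP,BMS-BY}.
For cyclic $p$-groups, $K$-theory gives a linear lower bound \cite{Bartsch-90}, and the work of Stolz \cite{Stolz}, Meyer \cite{Meyer} and Crabb \cite{Crabb} shows that bounds of this kind are close to sharp.
In 1992, Bartsch \cite{Bartsch-92} proved that $b_G$ is unbounded if and only if $G$ is a $p$-group.
His proof rests on Carlsson's solution of the Segal conjecture \cite{Carlsson} and gives no estimate.

The methods used for abelian groups cannot supply one.
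If $G$ is not abelian, the relevant Euler classes vanish from some dimension on in every complex oriented theory, including ordinary cohomology and $K$-theory (Remark~\ref{rem:final}).
We know of no published lower bound of the form $N^\varepsilon$ for any non-abelian group.

We prove such a bound, with an exponent independent of the group and of the prime, for all groups of \emph{$p$-class at most two}.
These are the finite $p$-groups whose Frattini subgroup $\Phi(G)$ is central and elementary abelian.
They include the quaternion group $Q_8$, the Heisenberg groups over finite fields and all extraspecial groups.
There are $p^{(2/27+o(1))j^3}$ of them of order $p^j$, which to this precision is the number of all groups of that order \cite{Higman,Sims}.

\begin{introthm}{\ref{thm:BU}}
Let $G$ be a nontrivial group of $p$-class at most two.
There is a constant $c>0$, depending only on $G$, such that
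\[
 b_G(N)\ge c\,\frac{\sqrt N}{\log N}\qquad(N\ge2).
\]
If $|\Phi(G)|=2$, then the factor $\log N$ can be omitted.
\end{introthm}

Neither the source nor the target has to be a sphere.
The general form of the result is a fixed point theorem.

\begin{introthm}{\ref{thm:fixed}}
Let $G$ be a nontrivial group of $p$-class at most two.
There is a constant $C$ with the following property.
If $m\ge1$, $N\ge C(m\log 2m)^2$, and an $N$-connected $G$-space admits a $G$-map to a $G$-CW complex $Y$ of dimension at most $m$, then $Y^G\ne\varnothing$.
If $|\Phi(G)|=2$, then $N\ge Cm^2$ suffices.
\end{introthm}

Both theorems follow from an explicit statement about arbitrary central extensions by elementary abelian groups.
A cohomological Euler class may die when it is pulled back along such an extension.
We show that its stable cohomotopy refinement survives on a skeleton of nearly quadratic dimension.

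\begin{introthm}{\ref{thm:Euler}}
Let $Z\cong(\mathbb Z/p)^r$ be a central subgroup of a finite group $G$.
Let $V$ be a complex representation of $G/Z$, of real dimension $D>0$, whose Euler class in $H^D(G/Z;\mathbb F_p)$ is nonzero.
If
\[
 N\ge16\,p^{2r+3}D^2(1+\log_pD)^2,
\]
then the stable cohomotopy Euler class of $V$ is nonzero on the $N$-skeleton of $BG$.
If $|Z|=2$, then $N\ge5D^2$ suffices.
\end{introthm}

As in the proofs of the Segal conjecture for elementary abelian groups \cite{LDMA,AGM}, we study the cohomology of $Z$, with its Euler classes inverted, over a finite subalgebra of the Steenrod algebra.
We choose this subalgebra to be commutative and generated in very high degrees.
Its minimal resolution is then so sparse that a long initial part can be realized, by an obstruction argument in the manner of Toda \cite{Toda}, in modules over Mahowald's spectrum $y(n)$.
The resulting spectrum detects the Euler class.

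Our results do not cover $p$-groups of larger $p$-class, and we do not prove that the exponent $1/2$ is optimal.
Some evidence for optimality is given in Remark~\ref{rem:final}.

Section~\ref{sec:pre} collects what we need about Euler classes, filtered spectra and $y(n)$.
Section~\ref{sec:est} contains the algebraic estimates and the construction of the detecting spectrum.
Theorem~\ref{thm:Euler} is proved in Section~\ref{sec:central}, and the other two theorems in Section~\ref{sec:class}.

\section{Preliminaries}\label{sec:pre}

Fix a prime $p$.
We write $k=\mathbb F_p$, $H$ for the Eilenberg--Mac Lane spectrum of $k$, and $\Sph$ for the sphere spectrum.
We work in the $\infty$-category of spectra.
For a finite group $G$, a \emph{$G$-spectrum} is a functor from $BG$ to spectra.
We denote by $EG^{(N)}$ the $N$-skeleton of a contractible free $G$-CW complex.
Signs that come from suspensions play no role and are suppressed.

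\begin{definition}
For an orthogonal representation $V$ of $G$, let $a_V\colon S^0\to S^V$ be the inclusion of $\{0,\infty\}$.
Given a map of spectra $\eta\colon\Sph\to E$, let $G$ act trivially on $E$ and let
\[
 a_V(E)\in\pi_0(E\wedge S^V)^{hG}
\]
be the class of $\eta\wedge a_V$.
The \emph{stable cohomotopy Euler class of $V$ on the $N$-skeleton of $BG$} is the restriction of $a_V(\Sph)$ to $\pi_0F_G(EG^{(N)}_+,\Sph\wedge S^V)$.
\end{definition}

The cofibre sequence $S(V)_+\to S^0\to S^V$ shows that this restriction vanishes if there is a $G$-map $EG^{(N)}\to S(V)$.
When $V$ is complex, the Thom isomorphism identifies $a_V(H)$ with the usual mod $p$ Euler class.

A spectrum whose homotopy is bounded above sees only a finite skeleton.

\begin{lemma}\label{lem:skeleton}
Suppose that $\pi_jE=0$ for $j>N_0$ and that $a_V(E)\ne0$.
Then the stable cohomotopy Euler class of $V$ is nonzero on the $N$-skeleton of $BG$ for every $N\ge N_0+\dim V$.
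\end{lemma}

\begin{proof}
The quotient $EG/EG^{(N)}$ is built from free cells of dimension greater than $N$, and $E\wedge S^V$ has no homotopy above degree $N$.
Hence restriction to $EG^{(N)}$ is injective on $\pi_0(E\wedge S^V)^{hG}$.
The restriction of $a_V(E)$ is therefore nonzero, and it is the image under $\eta$ of the class in question.
\end{proof}

By a \emph{filtered spectrum} we mean a sequence $X=X^0\leftarrow X^1\leftarrow\cdots$ with $X^s=0$ for large $s$.
Put $\gr^sX=X^s/X^{s+1}$ and
\[
 C^{s,t}(X)=\pi_{t-s}\gr^sX.
\]
For each $t$, the boundary maps make $C^{\bullet,t}(X)$ a cochain complex.
For a cochain complex $C$ of abelian groups, let $HC$ be the associated Eilenberg--Mac Lane spectrum, so that $\pi_{-s}HC=H^s(C)$.

We use the \emph{d\'ecalage} of $X$, that is, the tower of spectra underlying its connective covers in Beilinson's $t$-structure.
See \cite[Appendix]{Beilinson} and \cite[Theorem~5.4]{BMS}, and \cite{Antieau} for the case of spectra.
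It is a tower
\[
 \cdots\to\Dec^{t+1}X\to\Dec^tX\to\cdots\to X,
\]
functorial in the filtered spectrum $X$, with the following properties.
\begin{enumerate}
\item[(D1)] The cofibre of $\Dec^tX\to X$ has a finite filtration with quotients $\tau_{<t-s}\gr^sX$, $s\ge0$.
In particular, it has no homotopy in degrees $\ge t$.
If $X^1=0$, then $\Dec^tX=\tau_{\ge t}X$.
\item[(D2)] The functor $X\mapsto\Dec^tX/\Dec^{t+1}X$ is equivalent to the functor $X\mapsto\Sigma^tHC^{\bullet,t}(X)$.
\end{enumerate}
The second functor in (D2) factors through an ordinary category.
This turns an algebraic null-homotopy into an equivariant one.

\begin{lemma}\label{lem:step}
Let $V$ be a representation of a finite group $Q$, and put $\Gamma(-)=(-\wedge S^V)^{hQ}$.
Let $f\colon X\to Y$ be a map of filtered $Q$-spectra.
Suppose that $Q$ acts trivially on $C^{\bullet,t}(X)$ and $C^{\bullet,t}(Y)$, and that $C^{\bullet,t}(f)$ is null-homotopic.
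If $x\in\pi_0\Gamma\Dec^{t+1}X$ maps to zero in $\pi_0\Gamma\Dec^tX$, then $f(x)=0$ in $\pi_0\Gamma\Dec^{t+1}Y$.
\end{lemma}

\begin{proof}
The class $x$ is the boundary of a class in $\pi_1\Gamma(\Dec^tX/\Dec^{t+1}X)$.
By (D2), the map of $Q$-spectra induced by $f$ on $\Dec^t/\Dec^{t+1}$ is obtained by applying $\Sigma^tH$ to a diagram of cochain complexes indexed by $BQ\times\Delta^1$.
Cochain complexes form an ordinary category and both actions are trivial, so this diagram factors through $\Delta^1$.
The induced map is thus a null map of spectra equipped with the trivial action.
It remains null after applying $\Gamma$, and the claim follows from the naturality of the boundary map.
\end{proof}

We use Milnor's description \cite{Milnor} of the dual $\cA_*$ of the Steenrod algebra $\cA$.
It has a basis of monomials in $\tau_0,\tau_1,\ldots$ and $\xi_1,\xi_2,\ldots$ in which each $\tau_m$ occurs at most once.
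Here $|\tau_m|=2p^m-1$, $|\xi_m|=2p^m-2$, and, with $\xi_0=1$, the coproduct is
\begin{equation}\label{eq:coproduct}
 \xi_m\mapsto\sum_{l=0}^m\xi_{m-l}^{p^l}\otimes\xi_l,\qquad
 \tau_m\mapsto\tau_m\otimes1+\sum_{l=0}^m\xi_{m-l}^{p^l}\otimes\tau_l .
\end{equation}
For $p=2$, we let $\tau_m$ be Milnor's polynomial generator of degree $2^{m+1}-1$ and put $\xi_m=\tau_{m-1}^2$.
With this convention the description holds at every prime.

For $n\ge1$, let $R=y(n)$ be Mahowald's Thom spectrum over $\Omega J_{p^n-1}S^2$.
We need only the following facts \cite[Section~3]{MRS}; see also \cite[Section~3.2]{Dev}.
The spectrum $R$ is an $\mathbb E_1$-ring, and there is an $\mathbb E_1$-map $R\to H$ that identifies $H_*R$ with the subalgebra of $\cA_*$ generated by $\tau_0,\ldots,\tau_{n-1},\xi_1,\ldots,\xi_n$.
This subalgebra is invariant under conjugation.
For a left $R$-module $X$, put $H_R^j(X)=\pi_{-j}\Hom_R(X,H)$.

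\begin{lemma}\label{lem:Lambda}
Forgetting the module structure identifies $H_R^*(H)$ with the sub-Hopf algebra $\Lambda\subseteq\cA$ dual to
\[
 \Lambda_*=\cA_*/(\tau_0,\ldots,\tau_{n-1},\xi_1,\ldots,\xi_n).
\]
\end{lemma}

\begin{proof}
We have $H\wedge_RH\simeq(H\wedge H)\wedge_{H\wedge R}H$, and $\cA_*$ is free over $H_*R$.
The K\"unneth spectral sequence therefore identifies the map $\pi_*(H\wedge H)\to\pi_*(H\wedge_RH)$ with the quotient map $\cA_*\to\Lambda_*$.
Since $\Hom_R(H,H)\simeq\Hom_H(H\wedge_RH,H)$, the forgetful map is its $k$-linear dual.
\end{proof}

\section{Estimates of the weight filtration}\label{sec:est}

Throughout this section, we fix integers $n,r\ge1$ and put $q=2p^n$.
We filter the minimal resolution of a subalgebra $B\subseteq\Lambda$ by weight, bound the weight lost in certain null-homotopies, and realize the part of small weight by a spectrum.

\subsection{Weights and sparseness}

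Give $\tau_{n+i}$ ($i\ge0$) \emph{weight} $p^i$ and \emph{defect} $1$.
Give $\xi_{n+i}$ ($i\ge1$) weight $p^i$ and defect $2$.
Extend both notions additively to the basis monomials $\mu$ of $\Lambda_*$.
Then
\begin{equation}\label{eq:degree}
 |\mu|=q\wt(\mu)-\df(\mu),\qquad0\le\df(\mu)\le\wt(\mu).
\end{equation}
The element of $\Lambda$ dual to $\mu$ is given the same weight and defect.

Let $B_*$ be the quotient of $\Lambda_*$ by the ideal generated by
\begin{equation}\label{eq:killed}
 \tau_{n+i}\ \ (i\ge r),\qquad\xi_{n+i}\ \ (i>r),\qquad\xi_{n+i}^{p^n}\ \ (1\le i\le r).
\end{equation}
In each cross term of \eqref{eq:coproduct}, either the right factor vanishes in $\Lambda_*$, or $l\ge n$ and the left factor vanishes in $B_*$.
Thus $B_*$ is a Hopf algebra with primitive generators $\tau_n,\ldots,\tau_{n+r-1}$ and $\xi_{n+1},\ldots,\xi_{n+r}$.
Its dual $B\subseteq\Lambda$ is the graded tensor product of algebras
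\[
 B=\bigotimes_\gamma k[\gamma]/(\gamma^{h_\gamma}).
\]
Here $\gamma$ runs over the duals of $\tau_{n+i}$ ($0\le i<r$), for which $h_\gamma=2$, and the duals of $\xi_{n+i}^{p^j}$ ($1\le i\le r$, $0\le j<n$), for which $h_\gamma=p$.
Every such $\gamma$ satisfies $\df(\gamma)\ge2p^{-r}\wt(\gamma)$.

Let $F_\gamma$ be the minimal free resolution of $k$ over $k[\gamma]/(\gamma^{h_\gamma})$.
It has generators $e_0,e_1,\ldots$, with $de_s=\gamma e_{s-1}$ for odd $s$ and $de_s=\gamma^{h_\gamma-1}e_{s-1}$ for even $s>0$.
Then $F=\bigotimes_\gamma F_\gamma$ is a free resolution of $k$ over $B$.
We call the tensor products of the $e_s$ the \emph{generators} of $F$.
We grade $F$ by internal degree, weight and defect so that $d$ preserves all three.
A generator $e$ of $F_s$ satisfies \eqref{eq:degree}, and also
\begin{equation}\label{eq:generator}
 s\le\wt(e),\qquad\df(e)\ge2p^{-r}\wt(e).
\end{equation}
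Let $F(w)$ be the $B$-submodule spanned by the generators of weight at most $w$.
It is a finite subcomplex of $F$.

We shall work with weights up to an integer $L\ge0$ such that
\begin{equation}\label{eq:range}
 q\ge2L+5.
\end{equation}
Put $I_a=[(q-2)a,\,qa]$.
By \eqref{eq:degree}, an element $\mu$ of weight $a$ has $|\mu|-s\in I_a$ for $0\le s\le a$.
Condition \eqref{eq:range} separates these intervals:
\begin{equation}\label{eq:gap}
 \min I_a\ge qw+3\qquad\text{whenever }0\le w\le L\text{ and }a>w.
\end{equation}

Let $M=\Lambda\otimes_Bk$.
The next lemma will remove all obstructions to realizing $F(L)$.

\begin{lemma}\label{lem:sparse}
Assume \eqref{eq:range}.
If $e$ is a generator of $F(L)$ and $1\le s\le\wt(e)$, then $M$ vanishes in degree $|e|-s$.
\end{lemma}

\begin{proof}
A connected Hopf algebra is free over any sub-Hopf algebra \cite[Theorem~4.4]{MM}.
Comparing Poincar\'e series, we see that $M$ has the same graded dimension as the span of the monomials in the elements \eqref{eq:killed}, with each $\tau_m$ used at most once.
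Suppose that such a monomial $\mu$ has degree $|e|-s$.
This degree lies in both $I_{\wt(\mu)}$ and $I_{\wt(e)}$, so $\wt(\mu)=\wt(e)$ by \eqref{eq:gap}.
Hence $\df(\mu)=\df(e)+s$.

Since $\wt(\mu)\le L<p^{n+1}$, the monomial $\mu$ involves only elements of the first two kinds in \eqref{eq:killed}.
For those elements the defect is at most $p^{-r}$ times the weight.
Thus $\df(\mu)\le p^{-r}\wt(e)\le\df(e)$ by \eqref{eq:generator}, which is impossible because $s\ge1$.
\end{proof}

\subsection{Null-homotopies}

Let $Z=(\mathbb Z/p)^r$.
The algebra $H^*(Z;k)$ is generated by classes $\alpha_1,\ldots,\alpha_r$ of degree one and their Bocksteins $x_1,\ldots,x_r$.
For $p=2$ we have $x_j=\alpha_j^2$.
The action of $\cA$ is dual to Milnor's multiplicative coaction
\begin{equation}\label{eq:coaction}
 \alpha_j\mapsto\alpha_j\otimes1+\sum_{m\ge0}x_j^{p^m}\otimes\tau_m,\qquad
 x_j\mapsto\sum_{m\ge0}x_j^{p^m}\otimes\xi_m .
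\end{equation}
Let $\Delta$ be the product of all nonzero linear forms in $x_1,\ldots,x_r$.
Put $z_j=x_j^{p^n}$ and
\[
 P=H^*(Z;k)[\Delta^{-1}],\qquad
 P_0=k[z_1,\ldots,z_r][\Delta^{-p^n}].
\]
The $B_*$-coaction fixes each $z_j$, and hence fixes $\Delta^{p^n}$.
So the action of $B$ extends uniquely to a $P_0$-linear action on $P$.
All degrees that occur in $P_0$ are divisible by $q$.

After a change of coordinates, the coaction on $P$ becomes a translation.

\begin{lemma}\label{lem:cofree}
There is an isomorphism of graded $B$-modules $P\cong P_0\otimes\Hom_k(B,k)$, where $B$ acts on the second factor.
\end{lemma}

\begin{proof}
The Moore determinant $\det(z_j^{p^i})$, with $0\le i<r$ and $1\le j\le r$, is a product of nonzero linear forms in the $z_j$.
It is therefore a unit of $P_0$.
So is the determinant formed with $1\le i\le r$, which is its $p$th power.
We may thus define homogeneous elements $\theta_i,u_i\in P$ by
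\[
 \alpha_j=\sum_{i=0}^{r-1}z_j^{p^i}\theta_i,\qquad
 x_j=\sum_{i=1}^{r}z_j^{p^i}u_i\qquad(1\le j\le r).
\]
By \eqref{eq:coaction}, their $B_*$-coaction is
\begin{equation}\label{eq:translation}
 \theta_i\mapsto\theta_i\otimes1+1\otimes\tau_{n+i},\qquad
 u_i\mapsto u_i\otimes1+1\otimes\xi_{n+i}.
\end{equation}

Consider the $2^rp^{nr}$ monomials in which each $\theta_i$ has exponent at most one and each $u_i$ has exponent less than $p^n$.
We have $u_i^{p^n}\in P_0$.
Also $\theta_i^2=0$ for odd $p$, and $\theta_i^2=u_{i+1}$ for $p=2$.
So the $P_0$-span of these monomials is a subring.
It contains all $\alpha_j$ and $x_j$, and hence equals $P$.
Since $P$ is free of rank $2^rp^{nr}$ over $P_0$, the monomials form a basis.
By \eqref{eq:translation}, their $k$-span is isomorphic to $B_*$ as a comodule, that is, to $\Hom_k(B,k)$ as a $B$-module.
\end{proof}

Let
\[
 C^{s,t}(w)=\Hom_B^t(F_s(w),P)
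\]
be the space of $B$-linear maps that lower the internal degree by $t$.
These spaces form cochain complexes $C^{\bullet,t}(w)$, with restriction maps $C^{\bullet,t}(w')\to C^{\bullet,t}(w)$ for $w\le w'$.
Write $v(i)$ for the $p$-adic valuation of $i$.
Our numerical bounds come from the following estimates.

\begin{lemma}\label{lem:null}
Let $0<i<p^n$.
\begin{enumerate}
\item[$(1)$] For every $w\ge0$, the restriction
\[
 C^{\bullet,-i}\bigl(w+2p^{r+1+v(i)}\bigr)\longrightarrow C^{\bullet,-i}(w)
\]
is null-homotopic.
\item[$(2)$] If $p=2$ and $r=1$, then the restriction $C^{\bullet,-i}(i)\to C^{\bullet,-i}(i-1)$ is null-homotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let a superscript denote internal degree.
Lemma~\ref{lem:cofree} gives isomorphisms
\[
 C^{\bullet,-i}(w)\cong\bigoplus_{j\equiv-i\ (\mathrm{mod}\ q)}P_0^{\,j+i}\otimes\Hom_k\bigl(F(w)^j,k\bigr),
\]
compatible with restriction.
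It therefore suffices to construct $k$-linear null-homotopies of the corresponding inclusions $F(w)^j\to F(w')^j$ for $j\equiv-i\pmod q$.

$(1)$ Put $v=v(i)$, so that $v<n$ and $p^{v+1}\nmid j$.
Write $B=B'\otimes B''$ and $F=F'\otimes F''$, where the second factors correspond to the duals of the elements $\xi_m^{p^l}$ with $l>v$.
All internal degrees of $F''$ are divisible by $p^{v+1}$.
Hence $F^j$ involves only nonzero internal degrees of $F'$.
In those degrees $F'$ is acyclic, so it has a $k$-linear contraction $\sigma$ that preserves internal degree and weight.
Then $\sigma\otimes1$ is a contraction of $F^j$.

The largest weight occurring in $B'$ is
\[
 \sum_{l=0}^{r-1}p^l+(p^{v+1}-1)\sum_{l=1}^rp^l\le2p^{r+1+v}.
\]
Let $e$ be a generator of $F'$ and $b$ a monomial of $B'$.
Every generator occurring in $\sigma(be)$ has weight at most $\wt(be)\le\wt(e)+2p^{r+1+v}$.
Thus $\sigma\otimes1$ carries $F(w)^j$ into $F(w+2p^{r+1+v})^j$.

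$(2)$ Now $B$ is an exterior algebra on elements $\gamma_0,\ldots,\gamma_n$, where $\gamma_l$ has weight $2^l$ and degree $(q-1)2^l$.
The complex $F^j$ splits according to the weights $(a_0,\ldots,a_n)$ in the tensor factors $F_{\gamma_l}$.
For each summand, $2^l$ divides $a_l$ and $\sum_la_l\equiv i\pmod q$.
Let $l$ be the least index with $a_l\ne0$.
Then $2^l$ divides $i$, as well as the weight of every generator occurring in this summand.

The part of $F_{\gamma_l}$ of weight $a_l=2^lc$ is the acyclic complex $e_c\mapsto\gamma_le_{c-1}$.
Its contraction gives a contraction of the summand that raises the weights of generators by $2^l$.
A multiple of $2^l$ that is at most $i-1$ is at most $i-2^l$.
So this contraction carries $F(i-1)^j$ into $F(i)^j$.
\end{proof}

\subsection{Realization}

For $s,w\ge0$, put
\[
 K_s(w)=\bigoplus_e\Sigma^{|e|}H,
\]
where $e$ runs over the generators of $F_s(w)$.
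By Lemma~\ref{lem:Lambda}, we have $H_R^*K_s(w)=\Lambda\otimes_BF_s(w)$.
The matrix of $d$ has entries in $B$, so it defines a map $d\colon K_s(w)\to K_{s+1}(w)$.
We assemble these maps into filtered spectra.

\begin{proposition}\label{prop:realize}
Assume \eqref{eq:range}.
There are maps of filtered spectra $E(L)\to E(L-1)\to\cdots\to E(0)$ and a map $\eta\colon\Sph\to E(L)$ with the following properties.
\begin{enumerate}
\item[$(1)$] $\pi_jE(L)=0$ for $j>qL$.
\item[$(2)$] $E(0)=H$, $E(0)^1=0$, and the composite $\Sph\to E(0)$ is the unit.
\item[$(3)$] $\gr^sE(w)=\Sigma^{-s}K_s(w)$, the boundary maps are given by $d$, and the maps $K_s(w)\to K_s(w-1)$ are the projections.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $K_s=K_s(L)$ and $\cF_s=\Lambda\otimes_BF_s(L)$.
For a graded $\Lambda$-module, let a bar denote the quotient by the elements of degree greater than $qL$.
The omitted generators of $F$ lie above this degree, and $\Lambda$ is free over $B$.
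Hence
\[
 \cdots\to\overline{\cF}_1\to\overline{\cF}_0\to\overline M\to0
\]
is exact.
Let $\Omega_s$ be the image of $\overline{\cF}_{s+1}$ in $\overline{\cF}_s$.

Every nonzero weight component of $\cF_s$ has weight at least $s$.
So for $0\le s'\le s$, the module $\Sigma^{-s'}\cF_s$ is concentrated in the intervals $I_a$.
By \eqref{eq:gap}, it vanishes in degrees $qL+1$ and $qL+2$, and its truncation is $\Sigma^{-s'}\overline{\cF}_s$.
In particular, the $R$-module cohomology of an iterated extension of the modules $\Sigma^{-s}K_s$ vanishes in these two degrees.
The long exact sequences below therefore remain exact after truncation.

We construct a tower of $R$-modules, starting with $E_0=K_0=H$, together with fibre sequences
\[
 \Sigma^{-s}K_s\longrightarrow E_s\longrightarrow E_{s-1}
\]
and submodules $Y_s\subseteq\overline{H_R^*E_s}$ such that
\begin{enumerate}
\item[(a)] restriction to $\Sigma^{-s}K_s$ maps $Y_s$ isomorphically onto $\Sigma^{-s}\Omega_s$;
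\item[(b)] the quotient $\overline{H_R^*E_s}/Y_s$ is isomorphic to $\overline M$.
\end{enumerate}
For $s=0$, take $E_{-1}=0$ and $Y_0=\Omega_0$.

Let $s\ge1$, and suppose that $E_{s-1}$ and $Y_{s-1}$ have been constructed.
The images of the generators under
\[
 \Sigma^{1-s}\cF_s\longrightarrow\Sigma^{1-s}\Omega_{s-1}\cong Y_{s-1}
\]
are classes in $H_R^*E_{s-1}$ of degree at most $qL$.
They define an $R$-module map $E_{s-1}\to\Sigma^{1-s}K_s$, whose restriction to $\Sigma^{1-s}K_{s-1}$ is $d$ by (a).
Let $E_s$ be its fibre.
By (b), the long exact sequence gives
\begin{equation}\label{eq:extension}
 0\longrightarrow\overline M\longrightarrow\overline{H_R^*E_s}\longrightarrow\Sigma^{-s}\Omega_s\longrightarrow0.
\end{equation}
Since $\cF_{s+1}$ is free, its surjection onto $\Omega_s$ lifts to a map
\[
 \lambda\colon\Sigma^{-s}\cF_{s+1}\longrightarrow\overline{H_R^*E_s}.
\]
This map factors through $\Sigma^{-s}\overline{\cF}_{s+1}$.
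For a generator $e$ of $F_{s+2}(L)$, the element $\lambda(de)$ lies in $\overline M$ and has degree $|e|-s$.
It vanishes by Lemma~\ref{lem:sparse}.
Thus $\lambda$ descends to a splitting of \eqref{eq:extension}, and we let $Y_s$ be its image.
This finishes the induction.
The tower is constant from $E_L$ on, because $K_s=0$ for $s>L$.

We now forget the module structures and put $E_s(w)=\tau_{\le qw}E_s$ for $0\le w\le L$.
The homotopy groups of all $E_s$ and $\Sigma^{-s}K_s$ are concentrated in the intervals $I_a$, so they vanish in degree $qw+1$.
Hence $\tau_{\le qw}$ preserves the fibre sequences above.
By \eqref{eq:gap}, it takes $\Sigma^{-s}K_s$ to $\Sigma^{-s}K_s(w)$.

Let $E(w)=E_L(w)$, filtered by the fibres of the maps $E_L(w)\to E_{s-1}(w)$.
Properties $(1)$ and $(3)$ follow.
For $s\ge1$, the spectrum $\Sigma^{-s}K_s$ has homotopy only in positive degrees.
So $E(0)=H$ and $\pi_0E(L)=k$, and we take $\eta$ to be the class $1$.
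\end{proof}

\section{The Borsuk--Ulam problem for central extensions}\label{sec:central}

Let $Z\cong(\mathbb Z/p)^r$, with $r\ge1$, be a central subgroup of a finite group $G$, and put $Q=G/Z$.
Let $U_0$ be the representation of $G$ induced from the reduced complex regular representation of $Z$.
For a spectrum $X$, regarded as a $G$-spectrum with trivial action, define the $Q$-spectrum
\[
 T(X)=\colim_{\ell}\,(X\wedge S^{\ell U_0})^{hZ},
\]
where the transition maps are induced by $a_{U_0}$.
The functor $T$ is exact, and there are natural $Q$-maps $X\to X^{hZ}\to T(X)$.
It turns the spectra of Proposition~\ref{prop:realize} into the complexes of Lemma~\ref{lem:null}.

\begin{lemma}\label{lem:T}
Filter $T(E(w))$ by the spectra $T(E(w)^s)$.
Then $C^{\bullet,t}(T(E(w)))\cong C^{\bullet,t}(w)$, compatibly with change of $w$, and $Q$ acts trivially on these complexes.
\end{lemma}

\begin{proof}
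Since $Z$ is central, the restriction of $U_0$ to $Z$ is the sum of $|Q|$ copies of the reduced regular representation.
Its mod $p$ Euler class is $\Delta^{|Q|}$.
By the Thom isomorphism, the map $H^{hZ}\to T(H)$ identifies $\pi_{-*}T(H)$ with the localization $P$ of $H^*(Z;k)$.

The group $Q$ acts trivially on $H^*(Z;k)$, and its action on $P$ is compatible with the module structure.
So it acts trivially on $P$.
By the Cartan formula, the action of $B$ on $\pi_{-*}T(H)$ commutes with multiplication by $\Delta^{p^n}$.
It is therefore the action considered in Section~\ref{sec:est}.
Finally,
\[
 \pi_{t-s}T(\Sigma^{-s}K_s(w))=\bigoplus_eP^{|e|-t}=\Hom_B^t(F_s(w),P).
\]
Proposition~\ref{prop:realize}\,$(3)$ identifies the differentials and the transition maps.
\end{proof}

The idea of the next proof is that a null-homotopy of the Euler class can be pushed up the d\'ecalage tower, at the cost of some weight at each step.
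At the top of the tower, it contradicts the nonvanishing of the cohomological Euler class on $Q$.

\begin{proposition}\label{prop:detect}
Let $V$ be a complex representation of $Q$, of real dimension $D>0$, with nonzero Euler class in $H^D(Q;k)$.
Let
\[
 0=w_0\le w_1\le\cdots\le w_{D-1}=L
\]
be integers such that \eqref{eq:range} holds.
Suppose that $C^{\bullet,-i}(w_i)\to C^{\bullet,-i}(w_{i-1})$ is null-homotopic for $1\le i<D$.
Then $a_V(E(L))$ is nonzero in $\pi_0(E(L)\wedge S^V)^{hG}$.
\end{proposition}

\begin{proof}
Put $X_w=T(E(w))$ and $\Gamma(-)=(-\wedge S^V)^{hQ}$.
The map $\eta$ gives compatible $Q$-maps $\Sph\to E(w)\to X_w$.
By (D1), the cofibre of $\Dec^0X_w\to X_w$ has homotopy only in negative degrees, and so do its homotopy fixed points.
These $Q$-maps therefore lift to $\Dec^0X_w$, uniquely up to homotopy.
Smashing the lifts with $a_V$ gives classes
\[
 \varepsilon_w^t\in\pi_0\Gamma\Dec^tX_w\qquad(t\le0,\ 0\le w\le L),
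\]
compatible with lowering $t$ and with lowering $w$.

We first check that $\varepsilon_0^0\ne0$.
We have $\Dec^0X_0=\tau_{\ge0}T(H)$.
Its zeroth homotopy group is the degree zero part of $P$, on which $Q$ acts trivially.
A linear functional on this group taking $1$ to $1$ gives a $Q$-map $\Dec^0X_0\to H$ under $\Sph$.
It carries $\varepsilon_0^0$ to the Euler class of $V$ in $H^D(Q;k)$, which is nonzero.

Now suppose that $a_V(E(L))=0$.
Since $Z$ acts trivially on the finite complex $S^V$, there is a map
\[
 (E(L)\wedge S^V)^{hG}\simeq\bigl(E(L)^{hZ}\wedge S^V\bigr)^{hQ}\longrightarrow\Gamma X_L.
\]
It takes $a_V(E(L))$ to the image of $\varepsilon_L^{1-D}$, so this image is zero.
By (D1), the cofibre of $\Dec^{1-D}X_L\to X_L$ has homotopy only in degrees at most $-D$.
After applying $\Gamma$, it has homotopy only in degrees at most $0$.
Hence $\pi_0\Gamma\Dec^{1-D}X_L\to\pi_0\Gamma X_L$ is injective, and $\varepsilon_L^{1-D}=0$.

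We have shown that $\varepsilon_{w_i}^{-i}=0$ for $i=D-1$.
Suppose that this equation holds for some $i\ge1$.
By Lemma~\ref{lem:T} and the hypothesis, Lemma~\ref{lem:step} applies to the map $X_{w_i}\to X_{w_{i-1}}$, with $t=-i$ and $x=\varepsilon_{w_i}^{1-i}$.
It gives $\varepsilon_{w_{i-1}}^{1-i}=0$.
Descending induction yields $\varepsilon_0^0=0$, a contradiction.
\end{proof}

It remains to choose the weights and the integer $n$.

\begin{theorem}\label{thm:Euler}
Let $Z\cong(\mathbb Z/p)^r$ be a central subgroup of a finite group $G$.
Let $V$ be a complex representation of $G/Z$, of real dimension $D>0$, whose Euler class in $H^D(G/Z;\mathbb F_p)$ is nonzero.
If
\[
 N\ge16\,p^{2r+3}D^2(1+\log_pD)^2,
\]
then the stable cohomotopy Euler class of $V$ is nonzero on the $N$-skeleton of $BG$.
If $|Z|=2$, then $N\ge5D^2$ suffices.
\end{theorem}

\begin{proof}
For $r=0$, apply Lemma~\ref{lem:skeleton} with $E=H$.
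For $r\ge1$, put
\[
 w_i=2p^{r+1}\sum_{j=1}^ip^{v(j)}\quad(0\le i<D),\qquad L=w_{D-1}.
\]
At most $D/p^v$ of the integers $1\le j<D$ have valuation $v$, and $D\ge2$.
Therefore
\[
 \max\{8,D\}\le L\le2p^{r+1}D(1+\log_pD).
\]
Let $n$ be the least integer for which $q=2p^n$ satisfies \eqref{eq:range}.
Then $p^n>L\ge D$ and $q<p(2L+5)\le3pL$.
Lemma~\ref{lem:null}\,$(1)$ and Proposition~\ref{prop:detect} give $a_V(E(L))\ne0$.
Moreover,
\[
 qL+D\le4pL^2\le16\,p^{2r+3}D^2(1+\log_pD)^2.
\]
The first assertion now follows from Proposition~\ref{prop:realize}\,$(1)$ and Lemma~\ref{lem:skeleton}.

If $|Z|=2$, take $w_i=i$ and $L=D-1$, and choose $n$ in the same way.
Then $2^n>L$ and $q\le4D+4$.
We conclude as before, using Lemma~\ref{lem:null}\,$(2)$ and the bound $qL+D\le4D^2+D-4\le5D^2$.
\end{proof}

\section{The Borsuk--Ulam problem for groups of \texorpdfstring{$p$}{p}-class two}\label{sec:class}

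Let $G$ be a nontrivial finite $p$-group.
The quotient $Q=G/\Phi(G)$ is a nontrivial elementary abelian group.
Let $\rho$ be its reduced complex regular representation.
The following standard observation reduces all targets without fixed points to the spheres $S(m\rho)$.

\begin{lemma}\label{lem:universal}
Let $m\ge1$.
Every $G$-CW complex $Y$ of dimension at most $m$ with $Y^G=\varnothing$ admits a $G$-map to $S(m\rho)$.
\end{lemma}

\begin{proof}
A proper subgroup $K$ of $G$ has proper image in $Q$, so $\rho^K\ne0$.
Hence $S(m\rho)^K$ is a sphere of dimension at least $2m-1\ge m$.
For $j\le m$, a $G$-map to $S(m\rho)$ defined on the boundary of a cell $G/K\times D^j$ therefore extends over that cell.
The required map is built one skeleton at a time.
\end{proof}

For groups of $p$-class at most two, Theorem~\ref{thm:Euler} applies to all the representations $m\rho$.

\begin{theorem}\label{thm:fixed}
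Let $G$ be a nontrivial group of $p$-class at most two.
There is a constant $C$ with the following property.
If $m\ge1$, $N\ge C(m\log 2m)^2$, and an $N$-connected $G$-space admits a $G$-map to a $G$-CW complex $Y$ of dimension at most $m$, then $Y^G\ne\varnothing$.
If $|\Phi(G)|=2$, then $N\ge Cm^2$ suffices.
\end{theorem}

\begin{proof}
Take $Z=\Phi(G)$ and $V=m\rho$, so that $D=2m(|Q|-1)$.
The mod $p$ Euler class of $V$ is a product of nonzero linear forms in the polynomial subalgebra of $H^*(Q;k)$ generated by first Chern classes.
In particular, it is nonzero.
We can choose $C$, independently of $m$, so that the hypothesis on $N$ implies the corresponding hypothesis of Theorem~\ref{thm:Euler}.
Then there is no $G$-map $EG^{(N)}\to S(m\rho)$.

The free complex $EG^{(N)}$ maps equivariantly to every $N$-connected $G$-space, and hence to $Y$.
Lemma~\ref{lem:universal} now forces $Y^G\ne\varnothing$.
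\end{proof}

Specializing to representation spheres gives the bound on $b_G$.

\begin{theorem}\label{thm:BU}
Let $G$ be a nontrivial group of $p$-class at most two.
There is a constant $c>0$, depending only on $G$, such that
\[
 b_G(N)\ge c\,\frac{\sqrt N}{\log N}\qquad(N\ge2).
\]
If $|\Phi(G)|=2$, then the factor $\log N$ can be omitted.
\end{theorem}

\begin{proof}
Let $S(U)\to S(W)$ be a $G$-map with $\dim U\ge N$ and $W^G=0$, and put $m=\dim W\ge1$.
We may assume that $m\le N$, so that $\log2m\le2\log N$.
The source is $(N-2)$-connected, and the target is a $G$-CW complex of dimension $m-1$ without fixed points.
By Theorem~\ref{thm:fixed},
\[
 N-2<4Cm^2(\log N)^2,
\]
and $N-2<Cm^2$ if $|\Phi(G)|=2$.
Together with $m\ge1$, these inequalities give the two assertions.
\end{proof}

The classical theorem is often stated as a coincidence of values at antipodal points.
Our result has a version of this form as well.

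\begin{corollary}
Let $G$ be a nontrivial group of $p$-class at most two.
There is a constant $C'$ such that, for $j\ge1$ and $N\ge C'(j\log2j)^2$, every continuous map $f$ from an $N$-connected $G$-space $X$ to $\mathbb R^j$ is constant on some orbit.
\end{corollary}

\begin{proof}
Let $W$ be the space of functions $G\to\mathbb R^j$ with sum zero.
Subtracting the mean from the function $g\mapsto f(g^{-1}x)$ defines a $G$-map $X\to W$.
If $f$ is constant on no orbit, this map has no zero, so it gives a $G$-map $X\to S(W)$.
Since $W^G=0$ and $\dim W<j|G|$, this contradicts Theorem~\ref{thm:fixed} when $C'$ is large enough.
\end{proof}

\begin{remark}\label{rem:final}
Suppose that $G$ is not abelian.
The flag manifold of a faithful unitary representation has abelian isotropy groups, so by Lemma~\ref{lem:universal} it maps equivariantly to $S(m_0\rho)$ for some $m_0$.
In every complex oriented theory, the cohomology of $BG$ injects into the Borel cohomology of this flag manifold; compare \cite[Section~2]{HKR}.
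So the Euler class of $m\rho$ vanishes in all such theories once $m\ge m_0$.

It follows that the stable cohomotopy Euler class of $m\rho$ on any skeleton has Adams--Novikov filtration at least $\lfloor m/m_0\rfloor$.
A version of Theorem~\ref{thm:Euler} with an exponent smaller than $2$ would thus give essential stable maps from $N$-dimensional complexes to spheres with filtration at least $N^{1/2+\varepsilon}$.
This would exceed the square root growth that Hopkins and Smith conjectured for the stable stems; see \cite{Hopkins}.
We regard this as evidence, and not as a proof, that the exponent $1/2$ in Theorem~\ref{thm:BU} is the right one.
\end{remark}

\end{document}
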